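\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Av}{\mathop{\rm Av}\nolimits}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\DD}{\mathfrak{D}}

\begin{document}

\title{\textbf{A Short Proof of the Pressure Formula for the Disordered
Infinite-Range Hopping Bose-Hubbard Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dorlas, Pastur and Zagrebnov which
expresses the pressure of the Infinite-Range Hopping Bose-Hubbard model,
with ergodic random on-site repulsion and potential, by a one-site
variational formula. We pass to coherent states on a \textit{random sample}
of about $\sqrt V$ of the $V$ sites, and let the mean of their amplitudes
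act as the mean field on the other sites. The difficult bound on the
pressure then follows from Jensen's inequality. No sources, fluctuation
estimates, entropy or cut-offs are needed. For every realization of the
disorder the finite-volume mean-field error is $O(V^{-1/2})$, with a
constant that depends on the couplings only through their lower bounds.
The same proof covers hard-core bosons.
\end{abstract}

\section{Introduction}

The \textit{Bose-Hubbard} model is the standard lattice description of the
competition between superfluidity, repulsion and disorder \cite{FWGF}. Its
\textit{Infinite-Range Hopping} (IRH) version can be solved exactly. Bru and
Dorlas \cite{BD} found the pressure for non-random couplings. Dorlas, Pastur
and Zagrebnov \cite{DPZ} extended the formula to ergodic random couplings,
and used it to show that disorder can suppress condensation at fractional
densities.

Our aim is an elementary proof of the main theorem of \cite{DPZ}, under the
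same hypotheses. In particular, the random couplings may be unbounded above
and need not have any finite moment.

The \textit{lower} bound on the pressure follows by completing a square. The
difficulty lies in the \textit{upper} bound, which \cite{BD} and \cite{DPZ}
obtain by the approximating Hamiltonian method \cite{BBZKT}. In \cite{DPZ}
one adds a source, bounds the error by the fluctuation of the zero mode, and
estimates this fluctuation by a Duhamel two-point function as in \cite{ZB}.
The resulting differential inequality in the source is then solved with a
Green function, following \cite{PS}. For the non-random model, Adams and
Dorlas \cite{AD} gave another proof, based on the mean relative entropy,
Choquet decomposition and St{\o}rmer's de Finetti theorem. More recently,
Farhat, P\'erice and Petrat \cite{FPP} used a de Finetti theorem to find the
non-random ground state energy on graphs of large degree, and Manai \cite{M}
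treated mean-field quantum spins in a random field.

Our starting point is that the IRH kinetic energy is a \textit{variance}: it
is the sum of the squared deviations of the operators $a_x$ from their mean.
That mean can be estimated from a small random sample of sites. In the
coherent-state representation of the sampled sites the estimate is a complex
number, and the other sites decouple. The cost is of the order of the size
of the sample, and Jensen's inequality carries this bound from the energy
over to the pressure.

Both ingredients have a history. The Jensen argument is that of the
Berezin-Lieb upper bound \cite{Bz,L}, in the operator-valued form which
Lieb, Seiringer and Yngvason \cite{LSY} applied to the zero mode of a Bose
gas. Reading a mean field from a random sample is the ``exhaustive
sampling'' of Arora, Karger and Karpinski \cite{AKK}. For quantum systems,
Brand\~ao and Harrow \cite{BH} obtained product-state approximations by
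measuring a random set of sites; see \cite{BCGW,Bg} for free energies. These
quantum results concern finite-dimensional sites with bounded interactions,
and rest on entropy inequalities. Our contribution is to apply the
Berezin-Lieb argument to a random sample of sites. This reduces the upper
bound to computing the variance of a sample mean.

Section~2 contains the model, the theorem and its complete proof. In
Section~3 we observe that the proof also applies to \textit{hard-core}
bosons. Section~4 collects some closing comments.

\section{Model and Main Theorem}

Consider boxes
$\Lambda=\{x\in\mathbb{Z}^d:-L_\alpha/2\le x_\alpha<L_\alpha/2,\
\alpha=1,\dots,d\}$ of volume $V=|\Lambda|\ge3$. By $\lim_\Lambda$ we mean
the limit in which all $L_\alpha\to\infty$. Each site carries a Fock space
$\FF_x=\ell^2(\mathbb{N}_0)$, with boson operators $a_x,a_x^*$ and
$n_x=a_x^*a_x$. For $X\subset\Lambda$ let $\FF_X=\bigotimes_{x\in X}\FF_x$,
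and let $\DD_X$ be the linear span of its occupation-number basis. We write
\[
N_\Lambda:=\sum_{x\in\Lambda}n_x\ ,\qquad
a_X:=\frac1{|X|}\sum_{x\in X}a_x\ .
\]
The IRH kinetic energy is
\begin{equation}\label{T}
T_\Lambda:=\frac1{2V}\sum_{x,y\in\Lambda}(a_x-a_y)^*(a_x-a_y)
=N_\Lambda-Va_\Lambda^*a_\Lambda\ .
\end{equation}

Let $\{(\lambda_x^\omega,\varepsilon_x^\omega)\}_{x\in\mathbb{Z}^d}$ be an
$\mathbb{R}^2$-valued random field on a probability space
$(\Omega,\Sigma,\mathbb{P})$, with expectation $\mathbb{E}$. Stationarity
and ergodicity always refer to this pair. The Hamiltonian is
\begin{equation}\label{H}
H_\Lambda^\omega:=T_\Lambda+\sum_{x\in\Lambda}
\left\{\lambda_x^\omega n_x(n_x-1)+\varepsilon_x^\omega n_x\right\} .
\end{equation}
It preserves the eigenspaces of $N_\Lambda$, which are finite-dimensional.
It is therefore essentially self-adjoint on $\DD_\Lambda$ and has an
orthonormal eigenbasis there, consisting of eigenvectors of $N_\Lambda$.
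For $\beta>0$ and $\mu\in\mathbb{R}$ the pressure is
\begin{equation}\label{p}
p_\Lambda^\omega(\beta,\mu):=\frac1{\beta V}\ln\Tr_{\FF_\Lambda}
e^{-\beta(H_\Lambda^\omega-\mu N_\Lambda)}\ .
\end{equation}

The following is Theorem~2.1 of \cite{DPZ}.

\begin{theorem}\label{main}
Suppose that the field $\{(\lambda_x^\omega,\varepsilon_x^\omega)\}$ is
stationary and ergodic, and that
\begin{equation}\label{hyp}
\lambda_{\min}:=\inf_{x,\omega}\lambda_x^\omega>0\ ,\qquad
\varepsilon_{\min}:=\inf_{x,\omega}\varepsilon_x^\omega>-\infty\ .
\end{equation}
Then, for every $\beta>0$ and $\mu\in\mathbb{R}$, the pressure
$p_\Lambda^\omega(\beta,\mu)$ converges almost surely to the non-random limit
\begin{equation}\label{formula}
\begin{split}
p(\beta,\mu)=\sup_{r\ge0}\Big\{-r^2+\beta^{-1}\mathbb{E}\ln\Tr_{\FF_0}
\exp\beta\big[&(\mu-\varepsilon_0^\omega-1)n_0
-\lambda_0^\omega n_0(n_0-1)\\
&+r(a_0^*+a_0)\big]\Big\}\ .
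\end{split}
\end{equation}
\end{theorem}

\noindent\textit{Proof}: Until the last step $\omega$ is fixed, and we omit
it. Put
\[
u_x(n):=\lambda_xn(n-1)+(\varepsilon_x-\mu)n\ ,\qquad
K:=H_\Lambda-\mu N_\Lambda=T_\Lambda+\sum_{x\in\Lambda}u_x(n_x)\ .
\]
By (\ref{hyp}) there is a constant
$c=c(\mu,\lambda_{\min},\varepsilon_{\min})>0$ such that
\begin{equation}\label{c}
u_x(n)\ge2(n+1)-c\qquad\mbox{for all $x$ and all $n=0,1,2,\dots$}
\end{equation}

\medskip
\noindent\textbf{Step 1. The one-site problem.}
For $w\in\mathbb{C}$ define
\begin{equation}\label{h}
h_x(w):=u_x(n_x)+(a_x-w)^*(a_x-w)\ ,\qquad
f_x(w):=\beta^{-1}\ln\Tr_{\FF_x}e^{-\beta h_x(w)}\ ,
\end{equation}
and $F_\Lambda(w):=V^{-1}\sum_{x\in\Lambda}f_x(w)$. Since $a_x$ and $a_x^*$
are infinitesimally bounded with respect to $n_x^2$, the operator $h_x(w)$
is self-adjoint on ${\rm dom}\,n_x^2$, with core $\DD_x$. Expanding the
square shows that the right-hand side of (\ref{formula}) is
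$\sup_{r\ge0}\mathbb{E}f_0(r)$.

Conjugation by $e^{i\theta n_x}$ gives $f_x(w)=f_x(|w|)$. Moreover,
\begin{equation}\label{f}
-|w|^2\le f_x(w)\le C-\tfrac12|w|^2\ ,\qquad
C:=c-\beta^{-1}\ln(1-e^{-\beta})\ .
\end{equation}
The first inequality holds because the vacuum expectation of $h_x(w)$ is
$|w|^2$. For the second, $\|w\phi\|^2\le2\|(a_x-w)\phi\|^2+2\|a_x\phi\|^2$
and (\ref{c}) give $h_x(w)\ge n_x-c+\frac12|w|^2$, and we apply the min-max
principle.

Finally, $f_x(r)+r^2$ is \textit{convex} in $r\in\mathbb{R}$. Indeed, by
Jensen's inequality $\beta f_x(r)$ is the maximum of
$\ln\sum_je^{-\beta(\phi_j,h_x(r)\phi_j)}$ over the orthonormal bases
$\{\phi_j\}\subset{\rm dom}\,n_x^2$, and $h_x(r)-r^2$ is affine in $r$. For
the same reason $f_x(r)$ is a convex, hence measurable, function of
$(\lambda_x,\varepsilon_x)$.

\medskip
\noindent\textbf{Step 2. The lower bound.}
As in \cite{DPZ}, we complete the square. By (\ref{T}),
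\[
\sum_{x\in\Lambda}h_x(r)=K+V(a_\Lambda-r)^*(a_\Lambda-r)\ge K
\]
on $\DD_\Lambda$, which is a core for both sides. The min-max principle gives
\begin{equation}\label{lower}
p_\Lambda(\beta,\mu)\ge\sup_{r\ge0}F_\Lambda(r)\ .
\end{equation}

\medskip
\noindent\textbf{Step 3. A random sample of sites.}
Let $k:=\lceil\sqrt V\,\rceil$, and let $\Av_S$ denote the average over all
subsets $S\subset\Lambda$ with $k$ elements. Write
$S^c=\Lambda\setminus S$. We claim that
\begin{equation}\label{sample}
\Av_S\sum_{x\in S^c}(a_x-a_S)^*(a_x-a_S)
=\frac{(V-k)(1+1/k)}{V-1}\;T_\Lambda\le T_\Lambda\ .
\end{equation}
The left-hand side equals $\sum_{x,y}M_{xy}a_x^*a_y$ for a matrix $M$ which
commutes with all permutations of $\Lambda$ and annihilates the constant
vector. So $M$ is a multiple of the matrix $(\delta_{xy}-1/V)$ of
$T_\Lambda$, whose trace is $V-1$. Each of the $V-k$ squares contributes
$1+1/k$ to the trace of $M$, and this proves the equality. The inequality is
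equivalent to $V\le k^2$.

\medskip
\noindent\textbf{Step 4. The upper bound.}
For $z\in\mathbb{C}^S$ let
\[
|z\rangle:=e^{-|z|^2/2}\exp\Big(\sum_{y\in S}z_ya_y^*\Big)|0\rangle\in\FF_S\ ,
\qquad |z|^2:=\sum_{y\in S}|z_y|^2\ ,
\]
be the \textit{coherent state} on the sample. It is a unit vector with
$a_y|z\rangle=z_y|z\rangle$, and $\int|z\rangle\langle z|\,dz=I$, where
$dz:=\prod_{y\in S}d^2z_y/\pi$. For $\psi\in\DD_\Lambda$ consider the
partial scalar product $\psi_z:=\langle z|\psi\rangle\in\DD_{S^c}$. The map
$\psi\mapsto\psi_z$ commutes with $a_x$ and $a_x^*$ for $x\in S^c$, and
\begin{equation}\label{cs}
\int(\phi_z,\psi_z)\,dz=(\phi,\psi)\ ,\qquad
(a_y^*\psi)_z=\overline{z}_y\,\psi_z\quad(y\in S)\ .
\end{equation}
We take the sample mean as the mean field, and define on $\FF_{S^c}$
\begin{equation}\label{G}
G(S,z):=2|z|^2+\sum_{x\in S^c}h_x(w)\ ,\qquad
w=w(z):=\frac1k\sum_{y\in S}z_y\ .
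\end{equation}

First we compare \textit{energies}. Let $\psi\in\DD_\Lambda$ be a unit
vector. By (\ref{cs}), for $y\in S$ and $x\in S^c$,
\begin{align*}
\int|z_y|^2\|\psi_z\|^2dz&=\|a_y^*\psi\|^2=(\psi,(n_y+1)\psi)\ ,\\
\int\|(a_x-w)\psi_z\|^2dz&=\int\|(a_x-w)^*\psi_z\|^2dz-1\\
&=\|(a_x-a_S)^*\psi\|^2-1=\|(a_x-a_S)\psi\|^2+\frac1k\ .
\end{align*}
Here we used the commutators $[a_x-w,(a_x-w)^*]=1$ and
$[a_x-a_S,(a_x-a_S)^*]=1+1/k$. Hence $\int(\psi_z,G(S,z)\psi_z)\,dz$ is the
expectation in $\psi$ of
\[
\sum_{y\in S}2(n_y+1)+\sum_{x\in S^c}u_x(n_x)
+\sum_{x\in S^c}(a_x-a_S)^*(a_x-a_S)+\frac{V-k}{k}\ .
\]
We bound the first sum by (\ref{c}), the average of the third by
(\ref{sample}), and the last term by $k$. This gives
\begin{equation}\label{energy}
\Av_S\int(\psi_z,G(S,z)\psi_z)\,dz\le(\psi,K\psi)+(c+1)k\ .
\end{equation}

Now we pass to \textit{traces}. The spectral measures of $G(S,z)$ in the
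vectors $\psi_z$, integrated with $\Av_S\int dz$, form a probability measure
on $[-cV,\infty)$. Its mean is the left-hand side of (\ref{energy}). By
Jensen's inequality,
\[
e^{-\beta(c+1)k}\,e^{-\beta(\psi,K\psi)}\le
\Av_S\int(\psi_z,e^{-\beta G(S,z)}\psi_z)\,dz\ .
\]
Sum this over an orthonormal eigenbasis of $K$ in $\DD_\Lambda$. All terms
are non-negative, and the integrands add up to the trace of
$|z\rangle\langle z|\otimes e^{-\beta G(S,z)}$. Therefore
\begin{equation}\label{trace}
e^{-\beta(c+1)k}\Tr_{\FF_\Lambda}e^{-\beta K}\le
\Av_S\int\Tr_{\FF_{S^c}}e^{-\beta G(S,z)}\,dz\ .
\end{equation}
The trace on the right factorizes over the sites. By (\ref{f}) and the
Cauchy-Schwarz inequality, $\sum_{x\in S}f_x(w)\ge-k|w|^2\ge-|z|^2$, so that
\[
\beta^{-1}\ln\Tr_{\FF_{S^c}}e^{-\beta G(S,z)}
=-2|z|^2+\sum_{x\in S^c}f_x(w)\le-|z|^2+V\sup_{r\ge0}F_\Lambda(r)\ .
\]
Since $\int e^{-\beta|z|^2}dz=\beta^{-k}$, the bounds (\ref{lower}) and
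(\ref{trace}) yield
\begin{equation}\label{finite}
0\le p_\Lambda(\beta,\mu)-\sup_{r\ge0}F_\Lambda(r)\le
\left(c+1-\beta^{-1}\ln\beta\right)\frac{\lceil\sqrt V\,\rceil}{V}\ .
\end{equation}

\medskip
\noindent\textbf{Step 5. The thermodynamic limit.}
By the multiparameter ergodic theorem (\cite{Kr}, Ch.~6), the averages over
$\Lambda$ of a bounded, stationary and ergodic field converge almost surely
to its expectation. By (\ref{f}) this applies to $\{f_x(r)\}_x$. So, almost
surely, $F_\Lambda(r)\to F(r):=\mathbb{E}f_0(r)$ for all rational $r$. The
functions $F_\Lambda(r)+r^2$ and $F(r)+r^2$ are finite and convex on
$\mathbb{R}$. For such functions, convergence on a dense set implies uniform
convergence on compact sets (\cite{R}, Theorem~10.8).

By (\ref{f}), both $F_\Lambda$ and $F$ are non-negative at $r=0$ and negative
for $r>\sqrt{2C}$. Their suprema over $r\ge0$ may thus be taken over
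$[0,\sqrt{2C}]$. Hence $\sup_{r\ge0}F_\Lambda(r)\to\sup_{r\ge0}F(r)$ almost
surely, and (\ref{finite}) proves the theorem. \hfill$\square$

\begin{remark}\rm
The estimate (\ref{finite}) holds for \textit{every} realization of the
couplings. Their size does not enter, because in (\ref{energy}) the on-site
terms are left unchanged on $S^c$ and are only bounded from below on $S$.
This is the reason for using coherent states on a set of sites. A
substitution in the zero mode, as in \cite{LSY}, would affect every site. It
would produce errors such as $V^{-1}\sum_x\lambda_xn_x$, and these need a
further argument under the hypotheses (\ref{hyp}).
\end{remark}

\section{Hard-Core Bosons}

In \cite{DPZ} the hard-core model is reached through the limit
$\lambda\to+\infty$. Here it can be treated directly. Let $P_x$ be the
projection onto $n_x\le1$, and $P=\prod_{x\in\Lambda}P_x$. The hard-core
Hamiltonian is $P(T_\Lambda+\sum_x\varepsilon_x^\omega n_x)P$ on
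$P\FF_\Lambda$, and its pressure is defined as in (\ref{p}), with the trace
over this space.

\begin{corollary}
Let $\{\varepsilon_x^\omega\}$ be stationary and ergodic, with
$\varepsilon_{\min}>-\infty$, and put
$m^\omega:=\mu-\varepsilon_0^\omega-1$. Then the hard-core pressure converges
almost surely to
\[
\sup_{r\ge0}\left\{-r^2+\mathbb{E}\left[\frac{m^\omega}2+\beta^{-1}
\ln\left(2\cosh\Big(\frac\beta2\sqrt{(m^\omega)^2+4r^2}\Big)\right)\right]
\right\}.
\]
\end{corollary}

\noindent\textit{Proof}: Take $u_x(n)=(\varepsilon_x-\mu)n$, and choose $c>0$
so that (\ref{c}) holds for $n=0,1$. Repeat the proof of Theorem~\ref{main}
with $K$ and $h_x(w)$ replaced by their compressions to $P\FF_\Lambda$ and
$P_x\FF_x$. The operator inequalities survive compression. If
$\psi\in P\FF_\Lambda$, then $\psi_z$ satisfies the hard-core condition on
$S^c$, so the expectations in (\ref{energy}) are unchanged. Summation over a
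basis of $P\FF_\Lambda$ produces an extra factor
$\|\prod_{y\in S}P_y|z\rangle\|^2\le1$, so (\ref{trace}) remains true.
Finally, the eigenvalues of the $2\times2$ matrix $P_0h_0(r)P_0$ are
$r^2-\frac12m^\omega\pm\frac12\sqrt{(m^\omega)^2+4r^2}$. \hfill$\square$

\section{Conclusion}

The upper bound on the pressure rests on two facts: the variance identity
(\ref{sample}) and Jensen's inequality. The on-site energy enters the
estimates only through the growth condition (\ref{c}) and the normalization
$u_x(0)=0$. The law of the disorder enters only in the final use of the
ergodic theorem.

We do not claim that the rate in (\ref{finite}) is optimal. A rate $O(1/V)$
is stated as an intermediate step in \cite{DPZ}, but no rate is part of
Theorem~\ref{main}. We have not addressed the uniqueness of the maximizer in
(\ref{formula}) or the phase diagram, for which we refer to the discussion
in \cite{BD,DPZ}. The identity (\ref{sample}) uses the permutation symmetry
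of the hopping, so the argument does not apply to hopping of short range.

\end{document}
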